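# Causal and Ghost-Free Vector-Spinor with Nilpotent Supersymmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct an interacting vector-spinor with local nilpotent supersymmetry in any dimension $D\ge4$, and in any unitary representation of any compact gauge group. The fields are $(\psi_\mu,\chi,A_\mu{}^I,g_{\mu\nu})$. Below a sharp bound on the gauge coupling, the vector-spinor has a well-posed and causal Cauchy problem on every globally hyperbolic Einstein-Yang-Mills background. Its norm is positive whenever there is a complete Cauchy surface. For zero cosmological constant, we also prove that no local non-derivative coupling avoids ghosts if the largest charge exceeds $\sqrt2\,\kappa|m|$. In particular, none does without gravity. For $D=4$ and $G=U(1)$ we attain every charge below this limit, which lowers the known bound $m^2>2e^2/3\kappa^2$ to the optimal $m^2>e^2/2\kappa^2$.

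## 1. Introduction

A charged vector-spinor outside supergravity is generally expected to have negative-norm states [1] and to propagate faster than light [2]. Nishino and Rajpoot [3] proposed to obtain consistent interactions by gauging nilpotent spinor charges. For a general representation $V$ of the gauge group $G$, their algebra reads

$$\{Q_\alpha{}^A,Q_\beta{}^B\}=0~,\qquad [T^I,Q_\alpha{}^A]=Q_\alpha{}^B(T^I)_B{}^A~,\qquad [T^I,T^J]=f^{IJK}T^K~. \tag{1.1}$$

For the adjoint representation in flat space, they showed that the divergence of the vector-spinor field equation vanishes on shell. This leaves open the existence of solutions, their causality, and the sign of their norm. Indeed, a closely related four-dimensional model has an indefinite anticommutator [4].

In flat space, a wide class of non-minimal couplings is known to be acausal [5]. Causal models exist for *constant* electromagnetic fields [6][7], and an obstruction for non-constant fields has been found within a one-parameter family of equations [8]. For unrestricted field strengths, the best result known to us is due to Deser and Waldron [9], and was recently rederived in [10]. For $D=4$ and $G=U(1)$, the minimally coupled field has no acausal characteristics on Einstein-Maxwell backgrounds if

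$$e^2<\tfrac12\kappa^2(3m^2+\Lambda)~. \tag{1.2}$$

Here $e$ is the gauge coupling, $m$ the mass, $\kappa$ the gravitational coupling and $\Lambda$ the cosmological constant.

In this paper, we establish three results.

**(I)** Let $D\ge4$, let $G$ be compact, and let $V$ be unitary and finite-dimensional. Suppose that

$$e^2N^2<\kappa^2b~,\qquad b\equiv\frac{D-1}{D-2}\,m^2+\frac\Lambda2~, \tag{1.3}$$

where the finite constant $N$, defined in (4.1), depends only on $D$ and $V$. Then, on every globally hyperbolic Einstein-Yang-Mills solution, our vector-spinor has a well-posed Cauchy problem and propagates within the light cone. Its number of degrees of freedom does not depend on the background. Its conserved norm is positive definite if there is a complete spacelike Cauchy surface. If (1.3) is strictly reversed, some solution carries negative-norm data.

**(II)** For $D=4$, $G=U(1)$ and $b>0$, a Pauli term extends well-posedness, causality and positivity to

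$$e^2<\tfrac12\kappa^2(4m^2+\Lambda)~. \tag{1.4}$$

For positivity we assume here also that $F_{\mu\nu}$ tends to zero at infinity on the complete Cauchy surface.

**(III)** Let $\Lambda=0$ and $D\ge4$. Let $G$ be connected, and let $V$ be irreducible with highest weight of length $q$. For *every* local non-derivative coupling in the class defined in section 5, absence of ghosts on all backgrounds requires

$$e^2q^2\le2\kappa^2m^2~. \tag{1.5}$$

Result (I) upgrades the identity of [3] to a causal and ghost-free field equation, and removes the restriction to the adjoint representation. Result (III) shows that the gravitational field we have added is indispensable within this class, and that (1.4) is optimal at $\Lambda=0$.

We use three earlier ideas. The Einstein tensor can compensate the gauge field in the constraint [9]. A compensator spinor isolates the dangerous helicity-1/2 mode [10][11]. Finally, the sign of the norm is controlled by Witten's positive-energy identity [12]. Positivity was proved before for the neutral gravitino of linearized supergravity on a class of space-times [13], and for a neutral massive gravitino on flat cosmological backgrounds [14].

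## 2. Lagrangian and Transformation Rules

Space-time is a smooth spin manifold with signature $(-,+,\cdots,+)$. The fields $\psi_\mu$ and $\chi$ are Dirac spinors with values in $V$. The $T^I$ are antihermitian, with $T=i$ for $U(1)$, and $D_\mu\equiv\nabla_\mu+eA_\mu{}^IT^I$.

The indices $0,i,j,\cdots$ refer to an orthonormal frame, with $\gamma_0^\dagger=-\gamma_0$ and $\gamma_i^\dagger=\gamma_i$. We put $\overline\psi\equiv\psi^\dagger\gamma_0$ and define $X^\ddagger$ by $\overline{X\psi}=\overline\psi X^\ddagger$, so that $\gamma_\mu^\ddagger=-\gamma_\mu$. We also write $\mathsf F^I\equiv\frac12\gamma^{\mu\nu}F_{\mu\nu}{}^I$.

The action is $I\equiv\int d^Dx\sqrt{-g}\,(\mathcal L_1+\mathcal L_2+\mathcal L_3)$, with

$$\mathcal L_1\equiv i\,\overline\Psi_\mu\mathcal R^\mu(\Psi)~,\qquad \mathcal L_2\equiv\frac{R-2\Lambda}{2\kappa^2}~,\qquad \mathcal L_3\equiv-\tfrac14(F_{\mu\nu}{}^I)^2~, \tag{2.1}$$

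where

$$\Psi_\mu\equiv\psi_\mu+\mathcal D_\mu\chi~,\qquad \mathcal R^\mu(\Psi)\equiv\gamma^{\mu\nu\rho}\mathcal D_\nu\Psi_\rho~, \tag{2.2a}$$

$$\mathcal D_\mu\equiv D_\mu+\Omega_\mu~,\qquad \Omega_\mu\equiv\hat m\gamma_\mu+\tfrac i2s\,\mathsf F\gamma_\mu~,\qquad \hat m\equiv\frac m{D-2}~. \tag{2.2b}$$

The real constant $s$ is zero, except in result (II), where $D=4$ and $G=U(1)$.

The nilpotent supersymmetry acts as

$$\delta_\epsilon\psi_\mu=\mathcal D_\mu\epsilon~,\qquad\delta_\epsilon\chi=-\epsilon~,\qquad\delta_\epsilon A_\mu{}^I=\delta_\epsilon g_{\mu\nu}=0~. \tag{2.3}$$

It leaves $\Psi_\mu$ invariant, and therefore also the action. Two such transformations commute, so (1.1) holds off shell.

Gamma algebra gives

$$\mathcal R^\mu(\Psi)=\gamma^{\mu\nu\rho}D_\nu\Psi_\rho+M^{\mu\rho}\Psi_\rho~, \tag{2.4a}$$

$$M^{\mu\rho}\equiv\gamma^{\mu\nu\rho}\Omega_\nu=-m\gamma^{\mu\rho}+is\left(F^{\mu\rho}+\tfrac12\gamma^{\mu\rho\sigma\tau}F_{\sigma\tau}\right)~. \tag{2.4b}$$

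This matrix satisfies

$$M^{\mu\nu}=-M^{\nu\mu}~,\qquad (M^{\mu\nu})^\ddagger=-M^{\mu\nu}~. \tag{2.5}$$

Consequently the dual derivative $\widetilde{\mathcal D}_\mu\equiv D_\mu-\Omega_\mu^\ddagger$ obeys $\widetilde{\mathcal D}_\mu\gamma^{\mu\nu\rho}=\gamma^{\mu\nu\rho}\mathcal D_\mu$. Define the matrix

$$\mathcal E^\mu\equiv-\tfrac12\gamma^{\mu\nu\rho}[\mathcal D_\nu,\mathcal D_\rho]~, \tag{2.6}$$

where the commutator acts on spinors. With $R_{[\mu\nu\rho]\sigma}=0$, we obtain the identities

$$\mathcal R^\mu(\mathcal D\epsilon)\equiv-\mathcal E^\mu\epsilon~,\qquad \widetilde{\mathcal D}_\mu\mathcal R^\mu(\Psi)\equiv-\mathcal E^\mu\Psi_\mu~, \tag{2.7a}$$

$$\nabla_\nu\left(\overline\Phi_\mu\gamma^{\mu\nu\rho}\Psi_\rho\right)\equiv\overline\Phi_\mu\mathcal R^\mu(\Psi)-\overline{\mathcal R^\mu(\Phi)}\,\Psi_\mu~. \tag{2.7b}$$

The field equations of $\psi_\mu$ and $\chi$ are respectively

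$$\mathcal R^\mu(\Psi)=0~,\qquad\mathcal E^\mu\Psi_\mu=0~. \tag{2.8}$$

By (2.7a), the divergence of the first is the second. This is consistency in the sense of [3], and it holds for all values of the parameters.

From now on the bosonic fields solve their own equations without fermionic sources, and we treat (2.8) as a linear equation for commuting spinors. The Einstein tensor is then $\mathcal G^{\mu\nu}=\kappa^2\Theta^{\mu\nu}-\Lambda g^{\mu\nu}$. With $E_j\equiv F^{0j}$ and the sum over $I$ implied,

$$\Theta^{00}=\tfrac12E_jE_j+\tfrac14F_{ij}F_{ij}~,\qquad\Theta^{0i}=F_{ij}E_j~.$$

For $s=0$, the identities $\gamma^{\mu\nu\rho}R_{\nu\rho\sigma\tau}\gamma^{\sigma\tau}=4\mathcal G^{\mu\nu}\gamma_\nu$ and $\gamma^{\mu\nu\rho}\gamma_{\nu\rho}=-(D-1)(D-2)\gamma^\mu$ show that $H\equiv\gamma_0\mathcal E^0$ is the hermitian matrix

$$H_{\rm min}=b+\tfrac12\kappa^2\tau-\tfrac12e\,\gamma^{ij}F_{ij}{}^IT^I~,\qquad\tau\equiv\Theta^{00}-\Theta^{0i}\gamma_0\gamma_i~. \tag{2.9}$$

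## 3. Consistency of Vector-Spinor Field Equation

We now show that the sign of $H$ governs the ghosts, the Cauchy problem and the norm.

*First*, consider the constraint on a spacelike hypersurface $\Sigma$ whose normal is the frame direction $0$. For later use, we allow in this step any $M^{\mu\nu}$ in (2.4a) that satisfies (2.5).

The matrices $W_j\equiv\gamma_0M^{0j}$ are hermitian. The equation $\gamma^{ij}\Omega_i=W_j$ has the unique solution

$$\Omega_j=W_j-\frac{\gamma_j\gamma^kW_k}{D-2}~. \tag{3.1}$$

This defines $\mathcal D_i\equiv D_i+\Omega_i$ along $\Sigma$, in agreement with (2.2b) for our model. The constraint involves only the tangential components $\Psi_i$:

$$C\Psi\equiv\gamma_0\mathcal R^0(\Psi)=\gamma^{ij}\mathcal D_i\Psi_j=0~. \tag{3.2}$$

The inner product conserved by (2.7b) is

$$\langle\Phi,\Psi\rangle\equiv-\int_\Sigma\Phi_i^\dagger\gamma^{ij}\Psi_j=\int_\Sigma\left[\Phi_i^\dagger\Psi_i-(\gamma^i\Phi_i)^\dagger\gamma^j\Psi_j\right]~. \tag{3.3}$$

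It determines the canonical anticommutator. By a *ghost* we mean smooth, compactly supported data with $C\Psi=0$ and $\langle\Psi,\Psi\rangle<0$.

Put $H\equiv-\frac12\gamma^{ij}[\mathcal D_i,\mathcal D_j]$, which agrees with $\gamma_0\mathcal E^0$ in our model. For compactly supported $\epsilon$,

$$C\mathcal D\epsilon=-H\epsilon~,\qquad\langle\mathcal D\epsilon,\Psi\rangle=\int_\Sigma\epsilon^\dagger C\Psi~,\qquad\langle\mathcal D\epsilon,\mathcal D\epsilon\rangle=-\int_\Sigma\epsilon^\dagger H\epsilon~. \tag{3.4}$$

The second relation is a partial integration using $W_j^\dagger=W_j$. The extrinsic curvature in $D_i$ only adds another hermitian matrix to $W_j$.

Write $W_j=-m\gamma_j+w_j$ and $\gamma\cdot w\equiv\gamma^jw_j$. At a point where the extrinsic curvature vanishes, $H=-\gamma^{ij}D_iD_j+D_jW_j-W_j\Omega_j$. Inserting (3.1), we get

$$H=H_{\rm min}+D_jw_j-\hat m\left[\gamma\cdot w+(\gamma\cdot w)^\dagger\right]+\mathcal Q(w)~, \tag{3.5a}$$

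$$\mathcal Q(w)\equiv-w_jw_j+\frac{(\gamma\cdot w)^\dagger(\gamma\cdot w)}{D-2}~. \tag{3.5b}$$

Wherever $H$ is invertible, (3.4) shows that $\Phi\mapsto\Psi=\Phi+\mathcal DH^{-1}C\Phi$ projects arbitrary data onto the solutions of (3.2). The kernel consists of the data $\mathcal D\epsilon$. The constraint is then second class and leaves $D-2$ spinors, as for the free massive field. Moreover,

$$\langle\Psi,\Psi\rangle=\langle\Phi,\Phi\rangle+\int_\Sigma(C\Phi)^\dagger H^{-1}C\Phi~. \tag{3.6}$$

This generalizes the four-dimensional expressions in [1][4].

It follows that *there is a ghost if $H$ is invertible and has a negative eigenvalue at some point*. Let $u$ be a corresponding eigenvector, and take $\Phi_i=\delta_{i2}\,\zeta\exp(i\omega x^1)\gamma^{21}u$. Here $x^1$ is a normal coordinate, and $\zeta$ is a bump function supported close to the point. As $\omega\to\infty$, the first term in (3.6) stays bounded, while the second is negative and of order $\omega^2$.

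*Second*, return to our model on a globally hyperbolic background, and assume

$$H>0\quad\hbox{at every point and in every frame.} \tag{3.7}$$

Let $\Sigma$ be a spacelike Cauchy surface and $J^\mu$ an arbitrary smooth source. We claim that $\mathcal R^\mu(\Psi)=J^\mu$ has exactly one smooth solution for any smooth data with $C\Psi=\gamma_0J^0$. Its support lies in the causal future and past of the supports of the data and of $J^\mu$.

We use the following theorem [15]. Suppose a first-order linear operator on a globally hyperbolic manifold has a principal symbol that is hermitian with respect to a fiber metric, and positive on future timelike covectors. Then its Cauchy problem with smooth data and source has a unique smooth solution, with the support property just stated. The theorem applies to $\gamma^\mu D_\mu$ on spinors, and also on vector-spinors if we use an auxiliary positive metric for the vector index. By (3.7), it applies to $\mathcal E^\mu D_\mu$ as well.

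The symmetry (2.3) suggests the gauge-fixed system

$$\mathcal R^\mu(\psi)-\mathcal E^\mu\chi-\tfrac14(D-2)\gamma^\mu\sigma=J^\mu~,\qquad\sigma\equiv\gamma^\nu D_\nu(\gamma^\rho\psi_\rho)~, \tag{3.8a}$$

$$\mathcal E^\mu(\mathcal D_\mu\chi+\psi_\mu)=-\widetilde{\mathcal D}_\mu J^\mu~. \tag{3.8b}$$

Apply the invertible map $X^\mu\mapsto X^\mu-\gamma^\mu\gamma_\nu X^\nu/(D-2)$ to (3.8a). Its derivative terms become

$$\gamma^\nu D_\nu\psi^\mu-D^\mu(\gamma^\rho\psi_\rho)+\tfrac12\gamma^\mu\sigma=\gamma^\nu D_\nu\widetilde\psi^\mu~,\qquad\widetilde\psi^\mu\equiv\psi^\mu-\tfrac12\gamma^\mu\gamma^\rho\psi_\rho~. \tag{3.9}$$

The standard redefinition $\psi\mapsto\widetilde\psi$ is invertible. In the variables $(\widetilde\psi,\chi)$, the principal part of (3.8) is ${\rm diag}(\gamma^\nu D_\nu,\mathcal E^\nu D_\nu)$, so the theorem applies.

For existence, solve (3.8) with $\psi_i=\Psi_i$ and $\psi_0=\chi=0$ on $\Sigma$. By (2.7a), the field $\Psi=\psi+\mathcal D\chi$ satisfies

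$$\mathcal R^\mu(\Psi)-J^\mu=\tfrac14(D-2)\gamma^\mu\sigma~. \tag{3.10}$$

The divergence of (3.10), together with (3.8b), gives the Dirac equation $\widetilde{\mathcal D}_\mu(\gamma^\mu\sigma)=0$. The normal component of (3.10), together with the constraint, gives $\sigma|_\Sigma=0$. Hence $\sigma=0$ everywhere, and $\Psi$ is the desired solution.

For uniqueness, let $\mathcal R^\mu(\Psi)=0$ and $\Psi_i|_\Sigma=0$. Solve $\gamma^\mu\mathcal D_\mu\chi=\gamma^\mu\Psi_\mu$ with $\chi|_\Sigma=0$, and put $\psi\equiv\Psi-\mathcal D\chi$. Then $\gamma^\mu\psi_\mu=0$, so $(\psi,\chi)$ solves (3.8) with $J=0$. On $\Sigma$ we have $\psi_i=0$, and therefore also $\psi_0=0$. Thus $\psi$, $\chi$ and $\Psi$ all vanish.

*Third*, assume (3.7), and let $\Sigma$ be complete. If $s\neq0$, assume also that $m\ne0$, and that the frame components of $F$ tend to zero at infinity on $\Sigma$. We claim that (3.3) is positive definite on compactly supported solutions of (3.2).

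Let $\mathcal B\equiv\gamma^i\mathcal D_i$, and let $\|\cdot\|$ be the $L^2$ norm. The last relation in (3.4) is Witten's identity [12]:

$$\|\mathcal B\epsilon\|^2=\|\mathcal D\epsilon\|^2+\int_\Sigma\epsilon^\dagger H\epsilon~. \tag{3.11}$$

We first check that the spinors $\mathcal B\epsilon$, with $\epsilon$ smooth and compactly supported, are dense in $L^2$. Note that $\gamma^iD_i$ is formally skew-adjoint.

For $s=0$, the operator $-\mathcal B^\dagger$ is $\mathcal B$ with $m\to-m$, while $H$ is even in $m$. A spinor $\eta\in L^2$ orthogonal to the range solves $\mathcal B^\dagger\eta=0$, and is smooth by ellipticity. Completeness provides compactly supported cutoffs $\zeta_n\to1$ with $\sup|d\zeta_n|\to0$. Eq. (3.11) for $-m$ then gives

$$\int_\Sigma\zeta_n^2\,\eta^\dagger H\eta\le\|\mathcal B^\dagger(\zeta_n\eta)\|^2\le\sup|d\zeta_n|^2\,\|\eta\|^2\to0~,$$

so that $\eta=0$.

For $s\ne0$, we use the essential skew-adjointness of $\gamma^iD_i$ on a complete manifold [16]. It implies that the closure of $\gamma^iD_i+3m/2$ maps its domain bijectively onto $L^2$. The Pauli term vanishes at infinity, so it is a relatively compact perturbation by Rellich's lemma. Hence the closure of $\mathcal B$ is Fredholm of index zero. It is injective by (3.11), and therefore surjective.

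Now let $C\Psi=0$, and choose $\epsilon_n$ with $\mathcal B\epsilon_n\to\gamma^i\Psi_i$. Eqs. (3.3) and (3.4) give

$$\langle\Psi,\Psi\rangle=\|\Psi-\mathcal D\epsilon_n\|^2+\int_\Sigma\epsilon_n^\dagger H\epsilon_n-\|\gamma^i\Psi_i-\mathcal B\epsilon_n\|^2~. \tag{3.12}$$

The last term tends to zero, so $\langle\Psi,\Psi\rangle\ge0$. If the norm vanishes, then $\epsilon_n\to0$ locally in $L^2$ while $\mathcal D\epsilon_n\to\Psi$, which forces $\Psi=0$. By conservation, positivity holds on every other spacelike Cauchy surface too.

## 4. Allowed Range of Gauge Coupling

It remains to find when (3.7) holds for all field strengths. We start with $s=0$. Let $N$ be the smallest constant such that

$$\left|\tfrac12u^\dagger\gamma^{ij}F_{ij}{}^IT^Iu\right|\le N\,(2u^\dagger\tau u)^{1/2} \tag{4.1}$$

for all $F_{\mu\nu}{}^I$ and all unit $V$-valued spinors $u$. Let $q$ be the largest operator norm of $n^IT^I$ over real unit vectors $n^I$. This is the length of the longest weight. Then

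$$\left\lfloor\frac{D-1}2\right\rfloor q^2\le N^2\le\frac{(D-1)(D-2)}2\,q^2~. \tag{4.2}$$

For the lower bound, take $E_j=0$ and $F_{12}{}^I=F_{34}{}^I=\cdots=n^I$. Choose $u$ to be a common eigenvector of $n^IT^I,\gamma^{12},\gamma^{34},\cdots$ for which all terms add.

For the upper bound, rotate the frame so that $u^\dagger\gamma_0\gamma_iu=v\,\delta_{i1}$, where $|v|\le1$. Let $a,a'=2,\cdots,D-1$. Completing the square in $E_a$ gives

$$2u^\dagger\tau u\ge\sum_{a<a'}|F_{aa'}|^2+(1-v^2)\sum_a|F_{1a}|^2~. \tag{4.3}$$

The components of $u$ with $\gamma_0\gamma_1=\pm1$ have squared norms $(1\pm v)/2$, and $\gamma^{1a}$ exchanges the two eigenspaces. Thus, for fixed $a$ and $a'$,

$$|u^\dagger\gamma^{1a}F_{1a}{}^IT^Iu|\le q\sqrt{1-v^2}\,|F_{1a}|~,\qquad|u^\dagger\gamma^{aa'}F_{aa'}{}^IT^Iu|\le q\,|F_{aa'}|~.$$

The Cauchy-Schwarz inequality for these $(D-1)(D-2)/2$ terms completes the proof of (4.2).

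With $x\equiv(2u^\dagger\tau u)^{1/2}$, eq. (2.9) yields

$$u^\dagger Hu\ge b+\tfrac14\kappa^2x^2-|e|Nx\ge b-\frac{e^2N^2}{\kappa^2}~. \tag{4.4}$$

Therefore (1.3) implies (3.7), however strong or inhomogeneous the background is.

Conversely, let $e^2N^2>\kappa^2b$. If $b<0$, then $H<0$ at $F=0$. Otherwise, take a pair $(F,u)$ that nearly saturates (4.1), and rescale $F$, including its sign, so that $u^\dagger Hu<0$. The polynomial $\det H$ is non-zero for large purely electric fields. A small change of $F$ therefore makes $H$ invertible as well.

Any such $F$ occurs at a point of a solution. To see this, take initial data with $A_i=-\frac12F_{ij}x^j$ and spatial metric $U\delta_{ij}$. Keep the electric field and the gravitational momentum $\pi^{ij}$ constant, except for $E_1$ and $\pi^{1i}$. The Einstein and Gauss constraints can be solved for $\partial_1^2U$, $\partial_1\pi^{1i}$ and $\partial_1E_1$. The Cauchy-Kovalevskaya theorem then gives local data with $U=1$ and the prescribed $F$ at the origin, and these data have a local development [17]. By section 3, this solution carries a ghost. This proves (I).

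In $D=4$ we can be more precise. There

$$\sum_I\mathsf F^{I\dagger}\mathsf F^I=2\tau~,\qquad\tfrac12u^\dagger\gamma^{ij}F_{ij}{}^IT^Iu={\rm Re}\,(u^\dagger T^I\mathsf F^Iu)~. \tag{4.5}$$

If $T^IT^I=-C_2$, the Cauchy-Schwarz inequality gives $N^2\le C_2$. For $U(1)$ we get $N=1$, so that (1.3) reduces to (1.2).

For isospin $j$ of $SU(2)$, we get exactly $N^2=j(j+1)$. Indeed, take $u=|\!\uparrow\rangle|j\rangle+\delta\,|\!\downarrow\rangle|j-1\rangle$ in one Weyl representation. There each $\mathsf F^I$ is an arbitrary traceless matrix, so we can arrange $\mathsf F^Iu=T^Iu+O(\delta)$ and let $\delta\to0$.

We next switch on $s$, for $D=4$ and $G=U(1)$. In our model $H$ depends only on the normal direction, so we may use (3.5) with

$$w_j=is\left(\gamma_0E_j+\tfrac12\gamma^{jkl}F_{kl}\right)~,\qquad w_jw_j=2s^2\Theta^{00}~,\qquad\gamma\cdot w=-is\,\mathsf F^\dagger~. \tag{4.6}$$

The term $D_jw_j$ vanishes by the Maxwell equation and the Bianchi identity. Using $\mathsf F\mathsf F^\dagger=4\Theta^{00}-2\tau$ and $\mathsf F-\mathsf F^\dagger=\gamma^{ij}F_{ij}$, we find

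$$H=b+\tfrac12(\kappa^2-2s^2)\,\tau-\tfrac i2(e+ms)\,\gamma^{ij}F_{ij}~. \tag{4.7}$$

The corresponding expression for a general Pauli coefficient appears in eq. (41) of [9], where no enlargement of the allowed region was found. As a check, $H$ vanishes at the $\mathcal N=2$ supergravity point $s=-e/m$, $\kappa^2=2s^2$, $b=0$.

By (4.4) with $N=1$, the matrix (4.7) is positive if $b>0$ and

$$(e+ms)^2+2bs^2<\kappa^2b~. \tag{4.8}$$

The left side is smallest at

$$s=-\frac{me}{m^2+2b}~, \tag{4.9}$$

where it equals $2be^2/(m^2+2b)$. Since $2b=3m^2+\Lambda$, condition (4.8) becomes (1.4). Note that $s\ne0$ in (4.9) implies $m\neq0$, as section 3 requires. This proves (II).

At $\Lambda=0$, the optimal Pauli coefficient is one quarter of the supergravity value. In the normalization of [9], it corresponds to gyromagnetic ratio $1$.

## 5. General Non-Minimal Couplings

One might hope to improve (1.4), or to dispense with gravity, by a more elaborate $M^{\mu\nu}$. We now exclude this.

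Let $M^{\mu\nu}$ be any smooth, Lorentz and gauge covariant function of $F$, the Riemann tensor, and finitely many of their covariant derivatives. Parity need not be conserved. We require that $M^{\mu\nu}=-m\gamma^{\mu\nu}$ when all its arguments vanish, with $m=0$ allowed. We also require (2.5), which says that $\Psi_0$ remains a Lagrange multiplier and that the action is real.

We take $\Lambda=0$ and $\kappa\ge0$, where $\kappa=0$ means flat space. We assume that no solution carries a ghost, and derive (1.5).

Let the gauge field point along the Cartan generator dual to the highest weight. By covariance, $M^{\mu\nu}$ commutes with the maximal torus, so it preserves the one-dimensional highest-weight space. We restrict to this space, which has charge $\hat e\equiv eq$. We may assume $\hat e\ne0$.

We use the exact pp-wave solutions

$$ds^2=-2dx^+dx^-+h\,(dx^+)^2+dx^adx^a~,\qquad F=k\wedge d\varphi~,\qquad k\equiv-dx^+~, \tag{5.1a}$$

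$$\Delta\varphi=0~,\qquad\Delta h=-2\kappa^2|\partial\varphi|^2~. \tag{5.1b}$$

Here $\varphi$ and $h$ are polynomials in the transverse coordinates $x^a$, with $h=\partial_ah=0$ at the origin. For $\kappa=0$ we set $h=0$. We use the frame with $k^\mu=(1,1,0,\cdots,0)$, and evaluate $H$ at the origin, on a hypersurface with zero extrinsic curvature there.

Let $S_\pm$ be the eigenspaces of $\alpha\equiv\gamma_0\gamma_1$, with projectors $\Pi_\pm$. The matrix $\gamma\cdot k$ annihilates $S_+$ and maps $S_-$ to $S_+$. Eq. (3.5) becomes

$$H=b+\kappa^2|\partial\varphi|^2\Pi_--i\hat e\gamma^{1a}\partial_a\varphi+\partial_aw_a-\hat m\left[\gamma\cdot w+(\gamma\cdot w)^\dagger\right]+\mathcal Q(w)~. \tag{5.2}$$

The proof has five steps.

*First*, $M^{\mu\nu}$ is exactly polynomial on these backgrounds. The rescaling $(\varphi,h)\to(\lambda\varphi,\lambda^2h)$ with $\lambda>0$ is the boost $x^\pm\to\lambda^{\pm1}x^\pm$. Two-forms and spinor matrices each have boost weights $0,\pm1$. Covariance thus gives $M=\sum_{n=-2}^2\lambda^nM_{(n)}$, and smoothness at $\lambda=0$ reduces this to

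$$M^{\mu\nu}=-m\gamma^{\mu\nu}+\lambda M_{(1)}^{\mu\nu}+\lambda^2M_{(2)}^{\mu\nu}~. \tag{5.3}$$

Being Taylor coefficients, $M_{(1)}$ is linear in the derivatives of $\varphi$, while $M_{(2)}$ is a quadratic expression in these plus a linear expression in the second and higher derivatives of $h$.

The component $01$ of a two-form has weight zero, and a matrix of weight one maps $S_-$ to $S_+$ and annihilates $S_+$. For $w_j=\lambda w_j^{(1)}+\lambda^2w_j^{(2)}$, it follows that

$$w_1^{(1)}\Pi_+=0~,\qquad w_1^{(2)}=0~,\qquad w_a^{(2)}=\Pi_-w_a^{(2)}\Pi_-~. \tag{5.4}$$

*Second*, $H\ge0$ for all these waves. By (5.3), $\det H$ is a polynomial in the free coefficients of $\varphi$ and of the harmonic part of $h$. It is not identically zero. For $m\ne0$ we see this in the vacuum. For $m=0$ we take $\varphi$ linear, so that $H=-i\lambda\hat e\gamma^{1a}\partial_a\varphi+O(\lambda^2)$. The ghost criterion of section 3 gives $H\ge0$ on a dense set of waves, and continuity gives it for all.

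*Third*, the term linear in the undifferentiated $F$ has the Pauli form. Its most general covariant expression is

$$c_1F^{\mu\nu}+c_2\,\mathsf F\gamma^{\mu\nu}+c_3\,\gamma^{\mu\nu}\mathsf F~. \tag{5.5}$$

Each $c_n$ is a complex combination of $1$ and, for even $D$, the hermitian chirality matrix $\gamma_*$. Terms with an $\varepsilon$-tensor reduce to these by gamma-matrix duality. By (2.5) we may take $c_1^\ddagger=-c_1$ and $c_3=-c_2^\ddagger$.

Define the gamma-traceless part $\widehat w_a\equiv w_a-\gamma_a\gamma^{a'}w_{a'}/(D-2)$. Then

$$u^\dagger\mathcal Q(w)u=-\sum_a|\widehat w_au|^2\qquad\hbox{if}\quad w_1u=0~. \tag{5.6}$$

For $u\in S_+$, eq. (5.4) shows that $u^\dagger Hu$ is at most quadratic in $\lambda$, and that its $\lambda^2$ coefficient is $-\sum_a|\widehat w_a^{(1)}u|^2$. This must vanish, so $w_a^{(1)}u=\gamma_au'$ for some spinor $u'$.

For $\varphi=f_ax^a$ we have $\mathsf F=(\gamma\cdot k)(\gamma\cdot f)$, and (5.5) gives

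$$w_a^{(1)}u=\gamma_0\left[(c_1-4c_2)f_a+2c_2\gamma_a\,\gamma\cdot f\right]u~. \tag{5.7}$$

The second term has the required form. The first has it only if it vanishes, as we see by choosing $a$ orthogonal to $f$. For even $D$ both chiralities occur in $S_+$, so $c_1=4c_2$ in every $D$. Then $c_3=c_2$, and (5.5) becomes

$$c\left(F^{\mu\nu}+\tfrac12\gamma^{\mu\nu\rho\sigma}F_{\rho\sigma}\right)~,\qquad c=is+t\gamma_*~, \tag{5.8}$$

with real constants $s$ and $t$, where $t=0$ for odd $D$.

*Fourth*, $w_a^{(2)}$ vanishes. This is where non-constant fields are essential.

We begin by noting that $M_{(1)}^{01}=0$. For (5.8) this is immediate. Any other linear term is a contraction of $k$ and the symmetric traceless transverse tensor $\partial^n\varphi$, $n\ge2$, with metrics and one antisymmetrized product of gamma matrices, possibly times $\gamma_*$. The free indices $0,1$ cannot sit on $\partial^n\varphi$. Its indices must then be contracted with each other, with $k$, or all with the antisymmetrized product. Each choice gives zero.

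Thus $w_1=0$, and (5.6) holds for every $u$. The $\lambda^4$ term of $H\ge0$ now forces $\widehat w_a^{(2)}=0$, that is,

$$w_a^{(2)}=\gamma_aZ~,\qquad Z=\Pi_-Z\,\Pi_-~. \tag{5.9}$$

This is an identity in the derivatives of $\varphi$ and $h$ allowed by (5.1b), so it holds away from the origin too.

Since each $\gamma_aZ$ is hermitian, $Z$ commutes with all $\gamma_{aa'}$. By covariance, its matrix elements are then invariants of the transverse rotation group. The linear invariants of $h$ are $\Delta^nh=-2^n\kappa^2|\partial^n\varphi|^2$. The quadratic invariants of a harmonic function are also spanned by the $|\partial^n\varphi|^2$, because traceless symmetric tensors of different ranks are inequivalent irreducible real representations. Hence

$$Z=\sum_{n=1}^KZ_n\,|\partial^n\varphi|^2 \tag{5.10}$$

with constant matrices $Z_n$ and some finite $K$.

By (5.9), $Z$ drops out of $\mathcal Q$, and $H$ is quadratic in $\lambda$. Its $\lambda^2$ coefficient is non-negative, while $\mathcal Q\le0$. Therefore

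$$\kappa^2|\partial\varphi|^2-m(Z+Z^\dagger)+\gamma_a\partial_aZ\ge0\qquad\hbox{on }S_-~. \tag{5.11}$$

Choose $\varphi={\rm Re}\,(z^K+rz^{K+1})$, with $z\equiv x^2+ix^3$ and $r$ real. At the origin the first two terms of (5.11) do not depend on $r$, while the last is a non-zero multiple of $r\gamma_2Z_K$. Letting $r\to\pm\infty$ gives $Z_K=0$. By descending induction, $Z=0$.

*Fifth*, take $\varphi=f_ax^a$ with $f_a=f\delta_{a2}$. Only (5.8) now contributes to $w_j$:

$$w_2=f\gamma_0c~,\qquad w_a=f\gamma_0c\,\gamma^{0a12}\quad(a\ge3)~, \tag{5.12a}$$

$$w_jw_j=(D-2)f^2(s^2+t^2)~,\qquad\gamma\cdot w=fc\,\gamma^{12}(\alpha+D-3)~. \tag{5.12b}$$

Substitution into (5.2) gives $H=b+fY+f^2\beta\,\Pi_-$, where

$$Y\equiv-\gamma^{12}\left[i\big(\hat e+2(D-3)\hat ms\big)+2\hat mt\gamma_*\alpha\right]~,\qquad\beta\equiv\kappa^2-\frac{4(D-3)}{D-2}(s^2+t^2)~. \tag{5.13}$$

The hermitian matrix $Y$ exchanges $S_+$ and $S_-$. Its square is the number

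$$\rho^2\equiv\big(\hat e+2(D-3)\hat ms\big)^2+4\hat m^2t^2~.$$

So $H$ splits into $2\times2$ blocks with trace $2b+f^2\beta$ and determinant $b^2+f^2(b\beta-\rho^2)$. Non-negativity for all $f$ requires $\beta\ge0$ and $\rho^2\le b\beta$. With $y^2\equiv4(D-3)s^2/(D-2)$, we conclude that

$$|\hat e|\le|m|\left[\sqrt{\frac{D-3}{D-2}}\;|y|+\sqrt{\frac{D-1}{D-2}}\;\sqrt{\kappa^2-y^2}\right]\le\sqrt2\,\kappa|m|~. \tag{5.14}$$

The last step is the Cauchy-Schwarz inequality. This proves (III).

Two consequences concern earlier models. The coupling of [6] belongs to our class, and has a term with $Z_1\ne0$. For constant $F$ this term is allowed, because $\partial_aZ=0$. Our result shows that no added terms in this class, including those with derivatives of $F$, make that model ghost-free on all source-free fields. Restricting to weak fields does not help: the waves (5.1) have vanishing scalar invariants, and are arbitrarily weak near the origin in a suitably boosted frame.

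Extra spin-1/2 fields with Dirac kinetic terms and non-derivative mixing do not help either, because we may set their initial data to zero. After the compensating part of $\chi^{IJ}$ is gauged away, the model of [3] is of this kind, with $m=\kappa=0$. It therefore has ghosts. Its Majorana condition does not affect this conclusion, since the norm of complex data is the sum of the norms of their two Majorana parts.

## 6. Concluding Remarks

In this paper, we have given a vector-spinor with nilpotent supersymmetry that is causal and ghost-free for any $D\ge4$, any compact $G$ and any unitary $V$, under the conditions stated in (I). Neither the dimension nor the number of vector-spinors is bounded from above. A mass term is not required, since for $m=0$ it suffices that $\kappa^2\Lambda>2e^2N^2$.

The spinor $\chi$ is a compensator, so the symmetry (2.3) alone puts no restriction on the couplings. Its use is to turn the constrained field equation into the symmetric hyperbolic system (3.8). The restriction comes from the positivity of $H$.

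For $D=4$, $G=U(1)$ and $\Lambda=0$, results (II) and (III) determine the threshold over all couplings of section 5 to be exactly $e^2=2\kappa^2m^2$. We have not treated the case of equality. For non-Abelian groups or $D>4$, the bound (1.3) is sharp for minimal coupling, but a gap remains between it and (1.5). Couplings with additional derivatives on $\Psi_\mu$ lie outside our no-go result.

Finally, our analysis concerns the vector-spinor on classical bosonic solutions. Because the source in (3.8) is arbitrary, its field equation meets no integrability condition at higher orders in the fermions. We make no claim about an ultraviolet completion. If the cutoff is required to lie far above $m$, positivity of scattering amplitudes imposes stronger conditions of a different kind [18].

## References

[1] K. Johnson and E.C.G. Sudarshan, Ann. of Phys. **13** (1961) 126.

[2] G. Velo and D. Zwanziger, Phys. Rev. **186** (1969) 1337.

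[3] H. Nishino and S. Rajpoot, *'Interacting Vector-Spinor and Nilpotent Supersymmetry'*, `hep-th/0511267`.

[4] S.L. Adler, M. Henneaux and P. Pais, *'Canonical Field Anticommutators in the Extended Gauged Rarita-Schwinger Theory'*, `arXiv:1708.03588`.

[5] S. Deser, V. Pascalutsa and A. Waldron, *'Massive Spin 3/2 Electrodynamics'*, `hep-th/0003011`.

[6] M. Porrati and R. Rahman, Phys. Rev. **D80** (2009) 025009, `arXiv:0906.1432`.

[7] W. Delplanque and E. Skvortsov, JHEP **08** (2024) 173, `arXiv:2406.14148`.

[8] K. Benakli, *'The Two Lives of a Massive Charged Spin-3/2 Particle: from Superstrings EFT to Supergravity'*, `arXiv:2603.24670`.

[9] S. Deser and A. Waldron, *'Inconsistencies of Massive Charged Gravitating Higher Spins'*, `hep-th/0112182`.

[10] A. Krawczyk, K.A. Meissner, H. Nicolai and B. Sikorski, *'Planck Mass Gravitinos in Einstein-Maxwell Backgrounds'*, `arXiv:2606.17139`.

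[11] R. Rahman, *'Helicity-1/2 Mode as a Probe of Interactions of Massive Rarita-Schwinger Field'*, `arXiv:1111.3366`.

[12] E. Witten, Comm. Math. Phys. **80** (1981) 381.

[13] T.-P. Hack and A. Schenkel, *'Linear Bosonic and Fermionic Quantum Gauge Theories on Curved Spacetimes'*, `arXiv:1205.3484`.

[14] A. Schenkel and C.F. Uhlemann, *'Quantization of the Massive Gravitino on FRW Spacetimes'*, `arXiv:1109.2951`.

[15] C. Bär, *'Green-Hyperbolic Operators on Globally Hyperbolic Spacetimes'*, Comm. Math. Phys. **333** (2015) 1585, section 5.

[16] P.R. Chernoff, J. Funct. Anal. **12** (1973) 401.

[17] Y. Choquet-Bruhat, *'General Relativity and the Einstein Equations'*, Oxford University Press (2009); C. Liu and J. Wang, `arXiv:2111.04540`.

[18] B. Bellazzini, A. Pomarol, M. Romano and F. Sciotti, *'(Super)Gravity from Positivity'*, `arXiv:2507.12535`.
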